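# OPTIMAL CONTROLS OF REFLECTION TYPE FOR SINGULAR CONTROL PROBLEMS WITH STATE CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

We show that a general class of singular control problems with state constraints admits optimal controls of reflection type. The state process is strong Markov, and the jumps and the direction of control are functions of the current state. If the noise is nondegenerate, control is exerted only on a set in which the state spends zero time. No convexity or smoothness is required. The proof combines Markov selection with a Girsanov perturbation. For constant coefficients, an optimal control adapted to the driving Brownian motion exists in dimension one, but may fail to exist in dimension two.

*AMS subject classifications.* 93E20, 60J25, 60K25, 49J30.

*Key words and phrases.* Singular control, state constraints, Markov selection, reflected diffusions, Brownian control problems.

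**1. Introduction.** We study the control of a diffusion by a process whose increments lie in a convex cone. The state must remain in a given closed set [see (1)], and the criterion is the discounted cost (3). Our aim is to prove that the minimum is attained by a Markovian control that acts by reflection.

Budhiraja and Ross [3] proved that an optimal control exists on some probability space when the coefficients are constant and the state space is a convex cone. Their proof uses weak convergence and time rescaling, and, as they note, it gives no description of the control. Cohen [5] used the weak-M1 topology to extend existence to convex state spaces and bounded Lipschitz coefficients on a finite horizon. He also allows time-dependent data and signed costs, which we do not consider. Problems without state constraints were treated earlier by Haussmann and Suo [12]. Kurtz and Stockbridge [18] obtained optimal feedback controls for a given initial distribution by linear programming. They assume inf-compact costs and a control cost, or budget, bounded away from zero. Cohen and Sun [6] allow vanishing control costs for stationary relaxed problems.

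Optimal controls are expected to reflect the state at a free boundary, but in dimensions greater than one this has been proved only under additional structure. Soner and Shreve [21] proved it for a planar model by establishing regularity of the free boundary. Kruk [16] treated Brownian motion with a convex cost in any dimension. Dianetti and Ferrari [9], who also survey the question, treated convex problems with one controlled coordinate under monotonicity conditions. These results do not include state constraints. Such constraints, along with control directions that cost nothing, are typical of the Brownian control problems arising from queueing networks [11].

Our main result, Theorem 2.3, strengthens the conclusion of Theorem 2.3 of [3] and weakens its hypotheses. It gives a single feedback rule, consisting of a reflecting set, a direction field and a jump map. From every initial state there is an optimal strong Markov process that obeys this rule. The state space may be any closed set, the running cost need only be lower semicontinuous, and the coefficients need only be continuous with linear growth. Unlike those in [9, 16, 21], our feedback data are merely Borel, and we do not assert that the associated reflection equation has a unique solution.

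Theorem 2.4 shows that the freedom to choose the probability space, used in [3, 5] and here, is necessary. We give a planar problem with polynomial cost, satisfying all the hypotheses of [3], that has no optimal control adapted to the Brownian motion. This cannot happen in dimension one. The example rests on a theorem of Bass and Burdzy [2]. An example in a similar spirit, for control of the diffusion coefficient, appears in [23].

The proof of Theorem 2.3 runs as follows. The optimal laws form a compact set, on which we successively minimize countably many functionals. This is Krylov's selection method [17, 22], used for classical control in [10] and for constrained martingale problems in [7]. Two features of our selection matter. First, it is stable under conditioning both just before and just after a jump, which forces the jumps to be functions of the state. Second, the auxiliary functionals involve only the state. With nondegenerate noise, an absolutely continuous part of the control could be increased or decreased by changes of measure that leave the state paths untouched. The selected law of the state would then be the midpoint of two different optimal ones, which the selection rules out. This last step is modeled on the extremality argument of Jacod and Yor [13].

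Section 2 states the results. Section 3 reduces the problem to a minimization over a compact set of laws. Theorem 2.3 is proved in Section 4 and Theorem 2.4 in Section 5. The Appendix treats Brownian control problems.

RCLL means right continuous with left limits. A function $f$ has *increments in* a set if $f(0)$ and all $f(t)-f(s)$, $s\le t$, belong to it. For such $f$ we put $f(0-)=0$. We write $\Delta f(t)=f(t)-f(t-)$ and $|f|^*_t=\sup_{s\le t}|f(s)|$. The filtration of a process is the usual augmentation of its natural filtration. The letter $c$ denotes positive constants that may change from line to line.

**2. Setting and main results.** Let $\mathcal W\subset\mathbb R^k$ be closed, let $\mathcal U\subset\mathbb R^p$ be a closed convex cone and let $G$ be a $k\times p$ matrix. Let $b$ and $\Sigma$ be continuous maps from $\mathcal W$ to $\mathbb R^k$ and to the nonnegative definite $k\times k$ matrices, respectively, with $|b(x)|^2+|\Sigma(x)|\le c(1+|x|^2)$.

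DEFINITION 2.1 (*Admissible pair*). Adapted RCLL processes $(W,U)$ on a filtered probability space form an *admissible pair* for $w\in\mathcal W$ if $U$ has increments in $\mathcal U$ and

$$W(t)=w+B(t)+GU(t)\in\mathcal W,\qquad t\ge0,\tag{1}$$

where $B$ is continuous, $B(0)=0$ and

$$M(t)\doteq B(t)-\int_0^tb(W(s))\,ds\ \text{ is a local martingale with }\ \langle M\rangle(t)=\int_0^t\Sigma(W(s))\,ds.\tag{2}$$

We put $W(0-)=w$. For constant coefficients, (2) says that $B$ is a $(b,\Sigma)$-Brownian motion in the given filtration, as in [3]. The cost is

$$J(w,U)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\ell(W(t))\,dt+\mathbb E\int_{[0,\infty)}e^{-\gamma t}h\cdot dU(t),\tag{3}$$

where $\gamma>0$, $\ell:\mathcal W\to[0,\infty]$ is lower semicontinuous and $h\cdot u\ge0$ on $\mathcal U$. Let $V(w)$ be the infimum of (3) over all admissible pairs, and let $\mathcal D\doteq\{w:V(w)<\infty\}$. The cone of displacements that cost nothing is

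$$\mathcal N\doteq\{Gu:u\in\mathcal U,\ h\cdot u=0\}.$$

ASSUMPTION 2.2. (i) There is $c_0<\infty$ such that, for every $u\in\mathcal U$, some $u'\in\mathcal U$ satisfies $Gu'=Gu$, $h\cdot u'\le h\cdot u$ and $|u'|\le c_0(|Gu|+h\cdot u)$.

(ii) $\mathcal N\cap(-\mathcal N)=\{0\}$.

(iii) For some $\eta\in(0,1)$, the set $\{x\in\mathcal W:\operatorname{dist}(x,\mathcal N)\le\eta|x|,\ \ell(x)\le r\}$ is bounded for every $r<\infty$.

The hypotheses of [3] imply this assumption. There $|Gu|\ge c|u|$ on $\mathcal U$, which gives (i), and $G\mathcal U$ contains no line, which gives (ii). Also, either $\ell(x)\to\infty$ as $|x|\to\infty$ or $\mathcal N=\{0\}$, and each of these gives (iii). In that setting $\mathcal D=\mathcal W$, by Lemma 4.4 of [1].

Part (i) holds for all $G$ and $h$ when $\mathcal U$ is polyhedral. Indeed, by Carathéodory's theorem, $(Gu,h\cdot u)$ is then a nonnegative combination of linearly independent images of generators of $\mathcal U$.

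THEOREM 2.3. *Let Assumption 2.2 hold. Then $\mathcal D$ is a Borel set, and there exist a Borel set $\Gamma\subset\mathcal D$ and Borel maps $\vartheta:\Gamma\to\{u\in\mathcal U:|u|=1\}$ and $\zeta:\mathcal D\to\mathcal U$ with the following property. For every $w\in\mathcal D$ there is an admissible pair $(W,U)$ with $J(w,U)=V(w)$, such that:*

(a) *The laws of $W$ depend measurably on $w$ and form a time-homogeneous strong Markov family. Both $U$ and $B$ are adapted to the filtration of $W$.*

(b) *Almost surely, for all $t\ge0$, we have $W(t-),W(t)\in\mathcal D$, $\zeta(W(t))=0$ and*

$$U(t)=\int_0^t\vartheta(W(s))\,dL(s)+\sum_{0\le s\le t}\zeta(W(s-)),\tag{4}$$

*where $L$ is adapted, continuous and nondecreasing, and $\int_0^\infty 1_{\{W(s)\notin\Gamma\}}\,dL(s)=0$.*

(c) *Almost surely,*

$$\int_0^\infty 1_{\{W(t)\in\Gamma,\ G\vartheta(W(t))\in\operatorname{range}\Sigma(W(t))\}}\,dt=0.\tag{5}$$

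*In particular, if $\Sigma$ is everywhere nonsingular, then $W$ spends zero time in $\Gamma$ and $dU$ is singular with respect to Lebesgue measure.*

Part (a) makes the control a functional of the state. The next result concerns whether it can be made a functional of the noise.

THEOREM 2.4. (a) *Let Assumption 2.2 hold, with $k=1$ and $b,\Sigma$ constant. Then the control in Theorem 2.3 can be taken adapted to the filtration of $B$. Thus an optimal control exists on every space carrying a $(b,\Sigma)$-Brownian motion.*

(b) *Let $\mathcal W=\mathcal U=\mathbb R^2_+$, $b=0$, $\Sigma=\mathrm{Id}$, $h=0$ and $\gamma>0$. There are an invertible matrix $G$ and a polynomial $\ell$ of degree $8$, satisfying the hypotheses of* [3], *such that the infimum of $J(0,U)$ over controls adapted to the filtration of $B$ equals $V(0)$ and is not attained.*

REMARK 2.5. No part of Assumption 2.2 can be omitted, even for mere existence. Let $\mathcal W=\mathbb R_+$ and let $B$ be a standard Brownian motion. In each of the following examples, only the indicated part fails.

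(i) Take $\mathcal U=\{u\in\mathbb R_+^3:u_1^2\le u_2u_3\}$, $Gu=u_1$, $h\cdot u=u_2$ and $\ell(x)=x$. Pushing along $(1,\varepsilon,1/\varepsilon)$ shows that $V$ is the holding cost of reflected Brownian motion. To attain it one needs $U_2\equiv0$. This forces $U_1\equiv0$, which is not admissible.

(ii) Take $\mathcal U=\mathbb R_+^2$, $G=(1,-1)$, $h=0$ and $\ell(x)=x$. Then $V=0$, but $W\equiv0$ is impossible because $B$ has infinite variation.

(iii) Take $\mathcal U=\mathbb R_+$, $G=1$, $h=0$ and $\ell(x)=e^{-x}$. Then $V=0$, and every control has positive cost.

**3. Reduction to a compact set of laws.** Assumption 2.2 is in force in this section and the next. The main result here is Proposition 3.2. We first replace a control by the pair formed by its displacement and its cost. Define the convex cone

$$\mathcal K\doteq\{(Gu,a):u\in\mathcal U,\ a\ge h\cdot u\}\subset\mathbb R^k\times\mathbb R_+.$$

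For $y=(v,a)\in\mathcal K$, let $\sigma(y)$ be the point of least norm in $\{u\in\mathcal U:Gu=v,\ h\cdot u\le a\}$. By Assumption 2.2(i),

$$G\sigma(y)=v,\qquad h\cdot\sigma(y)\le a,\qquad|\sigma(y)|\le2c_0|y|.\tag{6}$$

It follows that $\mathcal K$ is closed. The map $\sigma$ is Borel, being the pointwise limit of the minimizers over $\mathcal U$ of $|u|^2+n|Gu-v|^2+n((h\cdot u-a)^+)^2$, which are continuous in $y$. Note that $\sigma(y)=0$ if and only if $v=0$.

Since $(v,0)\in\mathcal K$ exactly when $v\in\mathcal N$, Assumption 2.2(ii) shows that $\mathcal K$ contains no line. Hence there is $\lambda\in\mathbb R^{k+1}$ with

$$\lambda\cdot y\ge|y|,\qquad y\in\mathcal K.\tag{7}$$

Let $\Omega$ be the set of triples $\omega=(x,B,Y)$ with the following properties: $x\in\mathcal W$; $B$ is continuous with $B(0)=0$; $Y=(X,C)$ is RCLL with increments in $\mathcal K$; and $W\doteq x+B+X$ stays in $\mathcal W$. By (7), the nondecreasing function $A\doteq\lambda\cdot Y$ dominates the variation of $Y$.

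We use locally uniform convergence for $B$ and $L^1_{\rm loc}$ convergence for $Y$. Comparable topologies are used in [5, 12]. If $Y_n$ converges in $L^1_{\rm loc}$, then the $A_n$ are locally uniformly bounded. By Helly's theorem, the limit has an RCLL version $Y$ with increments in $\mathcal K$, and $Y_n(t)\to Y(t)$ at each continuity point $t>0$. Thus $\Omega$ is a closed subset of a Polish space. Its Borel $\sigma$-field is generated by the coordinates.

Let $\mathcal F^\circ_t$ be generated by $x$ and $(B(s),Y(s))$, $s<t$, and put $\mathcal F_t\doteq\bigcap_{s>t}\mathcal F^\circ_s$. Let $\mathcal P(w)$ be the set of probability measures on $\Omega$ under which $x=w$ and (2) holds. Define

$$\Psi\doteq\int_0^\infty e^{-\gamma t}\ell(W(t))\,dt+\int_{[0,\infty)}e^{-\gamma t}\,dC(t)=\int_0^\infty e^{-\gamma t}\big(\ell(W(t))+\gamma C(t)\big)\,dt$$

and $I(P)\doteq\mathbb E_P\Psi$. By Fatou's lemma, $\Psi$ is lower semicontinuous, and hence so is $I$.

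Finally, let $\kappa(v)\doteq\inf\{a:(v,a)\in\mathcal K\}\in[0,\infty]$. This function has epigraph $\mathcal K$, so it is convex, subadditive and lower semicontinuous. For an RCLL path $X$, put

$$C^X(t)\doteq\kappa(X(0))+\sup\sum_i\kappa\big(X(t_i)-X(t_{i-1})\big),$$

the supremum being over partitions of $[0,t]$. By right continuity and lower semicontinuity, partitions with rational interior points suffice. Hence $C^X(t)$ is a measurable function of the path up to time $t$.

LEMMA 3.1. *We have $V(w)=\inf\{I(P):P\in\mathcal P(w)\}$. If $P\in\mathcal P(w)$ and $I(P)=V(w)<\infty$, then $C=C^X$, $P$-a.s.*

PROOF. A continuous local martingale remains one in any smaller filtration to which it is adapted. Thus, for an admissible pair, the law of $(w,B,(GU,h\cdot U))$ belongs to $\mathcal P(w)$ and has cost $J(w,U)$.

Conversely, let $P\in\mathcal P(w)$. The pathwise density $dY/dA$ lies in $\mathcal K$ and has norm at most $1$. Set

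$$U(t)=\int_{[0,t]}\sigma(dY/dA)\,dA.$$

This process is adapted, as one sees by computing the density along dyadic partitions of $[0,t]$. It has increments in $\mathcal U$. By (6), $GU=X$ and $h\cdot dU\le dC$, so $J(w,U)\le I(P)$.

For the last assertion, subadditivity gives $\kappa(X(0))\le C(0)$ and

$$\kappa(X(t)-X(s))\le C^X(t)-C^X(s)\le C(t)-C(s),\qquad s\le t.$$

Hence $(X,C^X)$ is RCLL with increments in $\mathcal K$. Replacing $C$ by $C^X$ yields a law in $\mathcal P(w)$ whose cost is strictly smaller unless $C=C^X$ a.s. $\square$

PROPOSITION 3.2. *The set $\{(w,P):P\in\mathcal P(w)\}$ is closed. For each $r<\infty$, its subset on which $|w|\le r$ and $I(P)\le r$ is compact. Consequently, $V$ is lower semicontinuous, and for $w\in\mathcal D$ the minimizers of $I$ over $\mathcal P(w)$ form a nonempty compact set.*

PROOF. For $f\in C_c^\infty(\mathbb R^k)$, put

$$M^f(t)\doteq f(B(t))-\int_0^t\Big[b(W)\cdot\nabla f(B)+\tfrac12\operatorname{tr}\big(\Sigma(W)D^2f(B)\big)\Big]ds.$$

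Define the stopping time $T_m$ by $\int_0^{T_m}(1+|W|^2)\,ds=m$. Then $T_m\uparrow\infty$, and $T_m$ and $M^f(t\wedge T_m)$ are bounded continuous functions on $\Omega$. Condition (2) is equivalent to the countably many identities

$$\mathbb E_P\big[\phi\,\big(M^f(t\wedge T_m)-M^f(s\wedge T_m)\big)\big]=0.\tag{8}$$

Here $m\in\mathbb N$, the times $0<s<t$ are rational, $f$ runs through a countable $C^2$-dense family, and $\phi$ runs through a countable multiplicative family of bounded continuous functions that contains $1$ and generates $\mathcal F_s^\circ$. These identities pass to weak limits, which proves closedness.

It remains to prove tightness. Put

$$R(t)\doteq1+|x|+|B|^*_t+A(t),\qquad N(t)\doteq\int_0^tR(s-)^{-1}\,dB(s).$$

Since $R\ge1+|W|$, the drift and diffusion coefficients of $N$ are bounded by a constant independent of $P$. The laws of $N$ are therefore tight. Integration by parts gives

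$$B(t)-B(s)=R(s)(N(t)-N(s))+\int_{(s,t]}(N(t)-N(u))\,dR(u).$$

Given $\varepsilon>0$, we can thus find $\rho<\infty$ and nondecreasing functions $m_T$, $T\in\mathbb N$, with $m_T(0+)=0$, such that the set $\Omega_\varepsilon$ defined by

$$|x|\le r,\qquad\Psi\le\rho,\qquad|B(t)-B(s)|\le R(t)\,m_T(t-s)\quad(s\le t\le T,\ T\in\mathbb N)\tag{9}$$

has probability at least $1-\varepsilon$ under every law in question. We claim that $R(t)$ is bounded on $\Omega_\varepsilon$ for each $t$. The theorems of Arzelà–Ascoli and Helly then show that $\Omega_\varepsilon$ is relatively compact.

Suppose the claim fails. A diagonal argument gives $\omega_n\in\Omega_\varepsilon$ and $t_0<\infty$ such that $\sup_nR_n(s)<\infty$ for $s<t_0$ and $R_n(t)\to\infty$ for $t>t_0$. Fix an integer $T>t_0+1$. Choose $\delta\in(0,1)$ with $m_T(2\delta)\le1/4$ and $2|\lambda|m_T(2\delta)\le\eta/3$.

Let $t\in(t_0,t_0+\delta)$. Applying (9) from time $(t_0-\delta)^+$ onward gives

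$$|B_n|^*_t\le O(1)+m_T(2\delta)R_n(t).$$

Also $C_n(t)\le\rho e^{\gamma t}$, so $A_n(t)\le|\lambda||X_n(t)|+O(1)$. Hence $R_n(t)\le2|\lambda||X_n(t)|$ for large $n$. It follows that $|X_n(t)|\to\infty$ and

$$|W_n(t)-X_n(t)|\le(\eta/3+o(1))|X_n(t)|.$$

Every limit point of $Y_n(t)/|X_n(t)|$ has the form $(v,0)\in\mathcal K$, so $\operatorname{dist}(X_n(t),\mathcal N)=o(|X_n(t)|)$. Therefore $|W_n(t)|\to\infty$, and $\operatorname{dist}(W_n(t),\mathcal N)\le\eta|W_n(t)|$ for large $n$. By Assumption 2.2(iii), $\ell(W_n(t))\to\infty$. As this holds for all $t\in(t_0,t_0+\delta)$, Fatou's lemma contradicts $\Psi(\omega_n)\le\rho$. $\square$

We need two shifts on $\Omega$. The second retains the jump at time $t$:

$$\theta_t\omega\doteq\big(W(t),\ B(t+\cdot)-B(t),\ Y(t+\cdot)-Y(t)\big),$$

$$\theta_{t-}\omega\doteq\big(W(t-),\ B(t+\cdot)-B(t),\ Y(t+\cdot)-Y(t-)\big).$$

For a finite $\{\mathcal F_t\}$-stopping time $\tau$, let the symbol $\tau*$ stand for either $\tau$ or $\tau-$. Given $\omega'=(W(\tau*),B',Y')$, the concatenation of $\omega$ and $\omega'$ agrees with $\omega$ before $\tau$. At times $t\ge\tau$ it equals

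$$\big(B(\tau)+B'(t-\tau),\ Y(\tau*)+Y'(t-\tau)\big).$$

LEMMA 3.3. *Let $P\in\mathcal P(w)$, and let $P^\omega$ be a regular conditional law of $\theta_{\tau*}$ given $\mathcal F_\tau$.*

(a) *We have $P^\omega\in\mathcal P(W(\tau*))$, $P$-a.s.*

(b) *Suppose that $W(\tau*)\in\mathcal D$ a.s. and that $x\mapsto Q_x\in\mathcal P(x)$ is Borel on $\mathcal D$. Then the law $P\otimes Q$ of the concatenation under $P(d\omega)Q_{W(\tau*)}(d\omega')$ belongs to $\mathcal P(w)$.*

PROOF. (a) For either shift, the shifted state process is $W(\tau+\cdot)$. By optional sampling, the shifted processes satisfy (2) in the filtration $\{\mathcal F_{\tau+t}\}$. Each of the countably many identities (8) therefore holds for $P^\omega$ almost surely.

(b) Let $\mathcal H_t$ consist of the measurable sets in $\Omega\times\Omega$ that agree on $\{\tau>t\}$ with a set $E\times\Omega$, $E\in\mathcal F_t$, and whose section at $\omega$ lies in $\mathcal F_{t-\tau(\omega)}$ whenever $\tau(\omega)\le t$. This is a filtration to which the concatenation is adapted.

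The process $M$ of the concatenation is the sum of $M(t\wedge\tau)(\omega)$ and $M((t-\tau(\omega))^+)(\omega')$. Stop each summand when its norm reaches $m$. The first becomes an $\{\mathcal H_t\}$-martingale, because its increment over $[s,t]$ vanishes on $\{\tau\le s\}$. So does the second, as one sees by integrating first over $\omega'$. The same reasoning applied to $MM^{\mathsf T}-\langle M\rangle$ identifies their brackets. The brackets add, since the first summand is constant after $\tau$ and the second is constant before it. This gives (2). $\square$

**4. Existence of an optimal control of reflection type.** In this section we select one optimal law for each initial state and show that it has the properties listed in Theorem 2.3.

*Markov selection.* Let $(f_n,\beta_n)_{n\ge1}$ enumerate all pairs formed by a member of a countable measure-determining family of bounded continuous functions on $\mathcal W$ and a positive rational number. Put

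$$I_n(P)\doteq\mathbb E_P\int_0^\infty e^{-\beta_nt}f_n(W(t))\,dt,\qquad n\ge1,$$

and let $I_0\doteq I$ and $\beta_0\doteq\gamma$. For $w\in\mathcal D$, start from $\mathcal P_{-1}(w)\doteq\mathcal P(w)$. Let $V_n(w)$ be the minimum of $I_n$ over $\mathcal P_{n-1}(w)$, and let $\mathcal P_n(w)$ be the set of minimizers. By Proposition 3.2 and the continuity of $I_n$ for $n\ge1$, the sets $\mathcal P_n(w)$, $n\ge0$, are nonempty and compact. So is their intersection $\mathcal P_\infty(w)$.

For measurability we use the following fact ([15], Theorem 18.18): a Borel subset of a product of Polish spaces with compact sections has a Borel projection and a Borel selector. The graph of $\mathcal P_0$ is Borel by Proposition 3.2. Suppose the graph of $\mathcal P_{n-1}$ is Borel. Projecting its intersection with $\{I_n\le r\}$ shows that $\{V_n\le r\}$ is Borel, so the graph of $\mathcal P_n$ is Borel too. Hence there is a Borel map $w\mapsto P_w\in\mathcal P_\infty(w)$ on $\mathcal D$.

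LEMMA 4.1. *Let $P\in\mathcal P_\infty(w)$, and let $\tau*$ and $P^\omega$ be as in Lemma 3.3. Then $W(\tau*)\in\mathcal D$ and $P^\omega\in\mathcal P_\infty(W(\tau*))$, $P$-a.s.*

PROOF. The cost $\Psi$ is the sum of $e^{-\gamma\tau}\Psi\circ\theta_{\tau*}$ and the cost incurred on $[0,\tau]$ or $[0,\tau)$, according to the shift. Thus $I(P^\omega)<\infty$ a.s., and Lemma 3.3(a) gives $W(\tau*)\in\mathcal D$.

Let $P'=P\otimes Q$ with $Q_x=P_x$. The same decomposition gives, for $n\ge0$,

$$I_n(P)-I_n(P')=\mathbb E_P\big[e^{-\beta_n\tau}\big(I_n(P^\omega)-V_n(W(\tau*))\big)\big],\tag{10}$$

all terms being finite. Suppose that $P'\in\mathcal P_{n-1}(w)$ and $P^\omega\in\mathcal P_{n-1}(W(\tau*))$ a.s. This holds for $n=0$ by Lemma 3.3. The left side of (10) is then nonpositive, and the integrand on the right is nonnegative. Both must vanish, so the two inclusions hold with $n$ in place of $n-1$. The lemma follows by induction. $\square$

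The next proof uses the principle that the decomposition of a Markov semimartingale is intrinsic to the process (cf. [4]).

LEMMA 4.2. *For $w\in\mathcal D$, we have $\mathcal P_\infty(w)=\{P_w\}$. Under $P_w$, the processes $B$ and $Y$ are adapted to the filtration of $W$.*

PROOF. Let $P\in\mathcal P_\infty(w)$. Uniqueness of Laplace transforms and right continuity show that, for each $t$, $W(t)$ has the same law under $P$ as under $P_w$. Call this law $p_t(w,\cdot)$. By Lemma 4.1,

$$P(W(s+t)\in\cdot\mid\mathcal F_s)=p_t(W(s),\cdot).$$

Thus $W$ is Markov with respect to $\{\mathcal F_t\}$, and its law is the same under $P$ and $P_w$.

Let $\{\mathcal G_t\}$ be the filtration of $W$. By the Markov property, $\mathbb E_P[\xi\mid\mathcal F_t]=\mathbb E_P[\xi\mid\mathcal G_t]$ for bounded $\mathcal G_\infty$-measurable $\xi$. Hence every continuous $\{\mathcal G_t\}$-local martingale is a local martingale in the completion of $\{\mathcal F_t\}$.

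By Stricker's theorem ([19], Theorem II.4), the semimartingale $W$ remains a semimartingale in its own filtration. Let $\widehat M$ be its continuous local martingale part there. The quadratic variation of $W-\widehat M$ has no continuous part, and $W-M$ has finite variation. The continuous local martingale $M-\widehat M$ therefore has zero quadratic variation, so $M=\widehat M$.

Now $\widehat M$ is an adapted functional of $W$ that is determined by the law of $W$. The same is then true of $B=\widehat M+\int_0^\cdot b(W)\,ds$, of $X=W-w-B$ and, by Lemma 3.1, of $C=C^X$. Both assertions follow. $\square$

Lemmas 4.1 and 4.2 show that, for every finite stopping time $\tau$,

$$P_w(\theta_\tau\in\cdot\mid\mathcal F_\tau)=P_{W(\tau)},\qquad P_w(\theta_{\tau-}\in\cdot\mid\mathcal F_\tau)=P_{W(\tau-)}.\tag{11}$$

Since $\theta_{0-}$ is the identity, $\mathcal F_0$ is trivial under each $P_w$. The selected laws also have the following extremal property.

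LEMMA 4.3. *Let $w\in\mathcal D$, and let $Q^+,Q^-\in\mathcal P(w)$ satisfy $I(Q^+)+I(Q^-)\le2V(w)$. Suppose that, for each $t$, $W(t)$ has the same law under $(Q^++Q^-)/2$ as under $P_w$. Then $Q^+=Q^-=P_w$.*

PROOF. Both laws belong to $\mathcal P_0(w)$. For $n\ge1$, we have $I_n(Q^+)+I_n(Q^-)=2V_n(w)$. So if both belong to $\mathcal P_{n-1}(w)$, then both belong to $\mathcal P_n(w)$. Now apply Lemma 4.2. $\square$

*Feedback form.* The second half of the next lemma is a version of Motoo's theorem on additive functionals (see [20]). We include the short proof.

LEMMA 4.4. *Let $Y^c(t)\doteq Y(t)-\sum_{0\le s\le t}\Delta Y(s)$ and $S(t)\doteq t+\lambda\cdot Y^c(t)$. There are a Borel map $j:\mathcal D\to\mathcal K$ and a bounded Borel map $(g_0,g_1):\mathcal D\to\mathbb R_+\times\mathcal K$ such that, for every $w\in\mathcal D$, the following hold $P_w$-a.s. for all $t\ge0$:*

$$W(t-),W(t)\in\mathcal D,\qquad\Delta Y(t)=j(W(t-)),\qquad j(W(t))=0,\tag{12}$$

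$$t=\int_0^tg_0(W)\,dS,\qquad Y^c(t)=\int_0^tg_1(W)\,dS.\tag{13}$$

PROOF. As $\mathcal F_0$ is trivial, $Y(0)$ is $P_x$-a.s. equal to a constant $j(x)$, which is Borel in $x$. We have $Y(0)\circ\theta_{\tau-}=\Delta Y(\tau)$ and $Y(0)\circ\theta_\tau=0$. Thus Lemma 4.1 and (11) give (12) almost surely at every finite stopping time. This includes stopping times of the completed filtration, since each is a.s. equal to an $\{\mathcal F_t\}$-stopping time. The set of $(t,\omega)$ at which (12) fails is optional. By the optional section theorem, it is evanescent.

Since $\mathcal K$ is closed, $Y^c$ has increments in $\mathcal K$. Hence $S$ is continuous and strictly increasing, and its inverse $\tau_r\doteq S^{-1}(r)$ is a bounded stopping time for each $r$. Put $Z(t)=(t,Y^c(t))$. By (7), the map $r\mapsto Z(\tau_r)$ is $1$-Lipschitz.

Define $g(\omega)=\lim_nZ(1/n)/S(1/n)$ if the limit exists, and $g(\omega)=0$ otherwise. Then $g$ is bounded and $\mathcal F_0$-measurable, with values in $\mathbb R_+\times\mathcal K$. It is therefore $P_x$-a.s. equal to a constant $(g_0(x),g_1(x))$, which is Borel in $x$.

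At every point of differentiability, the derivative of $r\mapsto Z(\tau_r)$ is $g(\theta_{\tau_r}\omega)$. For each fixed $r$, this equals $(g_0,g_1)(W(\tau_r))$ a.s., by (11). By Fubini's theorem, almost surely,

$$Z(\tau_r)=\int_0^r(g_0,g_1)(W(\tau_u))\,du\qquad\text{for all }r\ge0.$$

A change of variables gives (13). $\square$

PROOF OF THEOREM 2.3. The set $\mathcal D$ is Borel by Proposition 3.2. Let $v(x)$ be the $\mathbb R^k$-component of $g_1(x)$, and define

$$\Gamma\doteq\{x\in\mathcal D:v(x)\ne0\},\qquad\vartheta\doteq\frac{\sigma\circ g_1}{|\sigma\circ g_1|}\ \text{ on }\Gamma,\qquad\zeta\doteq\sigma\circ j.$$

Work under $P_w$, with the completed filtration. Put $L(t)=\int_0^t|\sigma(g_1(W))|\,dS$ and define $U$ by (4). By (6), (12) and (13), the sum in (4) converges absolutely, $U$ has increments in $\mathcal U$, $GU=X$ and $h\cdot dU\le dC$. Thus $(W,U)$ is admissible and $J(w,U)\le I(P_w)=V(w)$. Part (a) follows from (11) and Lemma 4.2. Part (b) follows from Lemma 4.4.

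To prove (c), let

$$E\doteq\{x\in\mathcal D:g_0(x)>0,\ v(x)\in\operatorname{range}\Sigma(x)\}.$$

Define the $\mathcal K$-valued process $y=(\xi,\chi)$ to be $g_1(W)/g_0(W)$ when $W\in E$, and zero otherwise. By (13), $y\,dt=1_E(W)\,dY^c$. Hence $Y-\int_0^\cdot y\,dt$ has increments in $\mathcal K$.

Let $\Sigma^\dagger$ denote the Moore–Penrose inverse, and put

$$\rho\doteq\big(2+|\Sigma^\dagger(W)\xi|\big)^{-1},\qquad H\doteq\rho\,\Sigma^\dagger(W)\xi,\qquad N(t)\doteq\int_0^tH\cdot dM.$$

Then $|H|\le1$ and $\Sigma(W)H=\rho\xi$. Let $\tau\doteq\inf\{t:|N(t)|=1/2\}$. The martingales $D^\pm(t)\doteq1\pm N(t\wedge\tau)$ take values in $[1/2,3/2]$. Define probability measures $P^\pm\doteq D^\pm(\infty)P_w$ and processes

$$B^\pm(t)\doteq B(t)\mp\int_0^{t\wedge\tau}\frac{\rho\,\xi}{D^\pm}\,ds,\qquad Y^\pm(t)\doteq Y(t)\pm\int_0^{t\wedge\tau}\frac{\rho\,y}{D^\pm}\,ds.$$

Since $0\le\rho/D^\pm\le1$, both $Y^+$ and $Y^-$ have increments in $\mathcal K$. The state process of $(w,B^\pm,Y^\pm)$ is still $W$. By Girsanov's theorem, $B^\pm$ satisfies (2) under $P^\pm$. Hence the law $Q^\pm$ of $(w,B^\pm,Y^\pm)$ under $P^\pm$ belongs to $\mathcal P(w)$.

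By Fubini's theorem and the martingale property of $D^\pm$,

$$I(Q^\pm)=\mathbb E_{P_w}[D^\pm(\infty)\Psi]\pm\mathbb E_{P_w}\int_0^\tau e^{-\gamma t}\rho(t)\chi(t)\,dt.$$

The last expectation is at most $V(w)$. Since $D^++D^-=2$, we obtain $I(Q^+)+I(Q^-)=2V(w)$ and $(P^++P^-)/2=P_w$. Lemma 4.3 gives $Q^+=P_w$.

In particular, $W$ has the same law under $P^+$ and $P_w$. By Lemma 4.2, $D^+(\infty)$ is a.s. a function of $W$, so $D^+(\infty)=1$. Thus $\tau=\infty$ and $N\equiv0$. Taking the bracket of $N$ with $M$ gives $\xi(t)=0$ for a.e. $t$. Finally, (13) shows that $g_0(W(t))>0$ for a.e. $t$. So, for a.e. $t$, the vector $v(W(t))$ is either zero or outside the range of $\Sigma(W(t))$. On $\Gamma$, $G\vartheta$ is a positive multiple of $v$, and (5) follows. $\square$

**5. Controls adapted to the Brownian motion.** This section proves Theorem 2.4. Part (a) combines the Yamada–Watanabe coupling with a lattice argument of the kind used for submodular problems (cf. [8]).

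PROOF OF THEOREM 2.4(a). Construct $(B,Y,Y')$ so that $(w,B,Y)$ and $(w,B,Y')$ both have law $P_w$, and $Y,Y'$ are conditionally independent given $B$. Under $P_w$, the conditional law of $Y|_{[0,t]}$ given $B$ depends only on $B|_{[0,t]}$. Hence $B$ is a Brownian motion in the joint filtration (cf. [14], Section 5.3.D).

Put $\overline X=X\vee X'$ and $\underline X=X\wedge X'$. Over any interval, the increments of $\overline X$ and $\underline X$ lie between those of $X$ and $X'$ and have the same sum. Since $\kappa$ is convex, the initial value and the increments of $C^{\overline X}+C^{\underline X}$ are bounded by those of $C+C'$. So $(\overline X,C^{\overline X})$ and $(\underline X,C^{\underline X})$ are adapted and RCLL, with increments in $\mathcal K$.

Their state processes are $W\vee W'$ and $W\wedge W'$. For every function $f$, including $\ell$,

$$f(W\vee W')+f(W\wedge W')=f(W)+f(W').$$

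Lemma 4.3 therefore applies to the two resulting laws, and $W\wedge W'$ has the same law as $W$ and $W'$. This forces $W=W'$ a.s. Thus the conditional law of $W(t)$ given $B$ is a point mass, and it depends only on $B|_{[0,t]}$. So $W$ is adapted to the filtration of $B$, and by Theorem 2.3(a) so is $U$. $\square$

For part (b), we design a cost for which every optimal control solves a prescribed Skorohod problem. Given $a_1,a_2>0$, let $G$ have columns $d_1=(1,a_2)^{\mathsf T}$ and $d_2=(-a_1,1)^{\mathsf T}$. For a standard planar Brownian motion $B$, consider

$$W=B+GU\in\mathbb R_+^2,\qquad\int_0^\infty1_{\{W_i>0\}}\,dU_i=0,\quad i=1,2,\tag{14}$$

where $U$ is continuous and nondecreasing with $U(0)=0$. We use the following result. (Our $a_2$ is the negative of the one in [2].)

THEOREM 5.1 (Bass and Burdzy [2], Theorem 2.3 and Remark 2.1). *Suppose that $a_1>a_2>0$, $a_1a_2>1$ and $\log(a_1a_2)>\frac\pi2(a_1-a_2)$. Then* (14) *has no solution adapted to the filtration of $B$.*

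LEMMA 5.2. *There are $a_1,a_2$ as in Theorem 5.1 and a homogeneous polynomial $F$ of degree $8$, positive on $\mathbb R_+^2\setminus\{0\}$, such that for $x\in\mathbb R^2_+$ and $i=1,2$,*

$$d_i\cdot\nabla F(x)\ge0,\quad\text{with equality if and only if }x_i=0.\tag{15}$$

PROOF. Define the polynomial of degree $8$

$$\varphi(z)\doteq\frac14+\int_{-1}^z(1+r)\Big((7r^3-3r)^2+\frac14\Big)dr.$$

Then $\varphi'(-1)=0$, $\varphi'>0$ on $(-1,\infty)$ and $\varphi>0$ on $[-1,\infty)$. The function $8\varphi(z)-z\varphi'(z)$ is positive on $[-1,0]$. It is negative at $1$, because $\varphi(1)=79/20$ and $\varphi'(1)=65/2$. Let $z_0\in(0,1)$ be its first zero to the right of $-1$. Choose $a_1>a_2>0$ with $a_1a_2=1/z_0$ and with $a_1-a_2$ small enough for Theorem 5.1 to apply.

For $x\in\mathbb R^2_+\setminus\{0\}$, put $y=G^{-1}x$. Then $y_1=(x_1+a_1x_2)/(1+a_1a_2)>0$. With $z=y_2/(a_2y_1)$, we have

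$$x_1=y_1(1-z/z_0),\qquad x_2=a_2y_1(1+z).$$

Thus $z\in[-1,z_0]$, and the endpoints $z_0$ and $-1$ correspond to $x_1=0$ and $x_2=0$, respectively. The function $F(x)\doteq y_1^8\varphi(z)$ is a homogeneous polynomial, and

$$d_1\cdot\nabla F=\frac{\partial F}{\partial y_1}=y_1^7\big(8\varphi(z)-z\varphi'(z)\big),\qquad d_2\cdot\nabla F=\frac{\partial F}{\partial y_2}=\frac{y_1^7\varphi'(z)}{a_2}.$$

These formulas give (15). $\square$

PROOF OF THEOREM 2.4(b). Take $G$ and $F$ from Lemma 5.2, and set

$$\ell\doteq\gamma F-\tfrac12\operatorname{tr}D^2F+\gamma c_*,$$

with $c_*$ so large that $\ell\ge0$ on $\mathbb R^2_+$. On this quadrant, $c^{-1}|x|^8-c\le\ell(x)\le c(1+|x|^8)$. The matrix $G$ is invertible, and $d_1$ is interior to $\mathbb R_+^2$. The vector $\hat v=(1,1+a_1)^{\mathsf T}$ has positive entries and satisfies $\hat v\cdot d_i\ge1$ for $i=1,2$. These facts give conditions (1) and (5) and Assumption 2.2 of [3].

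Let $(W,U)$ be admissible for $w=0$, with $J(0,U)<\infty$. Define the nondecreasing process $\Theta(t)\doteq1+|B|^*_t+U_1(t)+U_2(t)$, with $\Theta(0-)=1$. Since $U_1+U_2\le\hat v\cdot(W-B)$,

$$|W|^*_t\le c\,\Theta(t),\qquad\mathbb E\int_0^\infty e^{-\gamma t}\Theta(t)^8\,dt\le c\,(1+J(0,U)).\tag{16}$$

By monotonicity, $\mathbb E\Theta(t)^8$ is finite and is $o(e^{\gamma t})$. Hence the stochastic integral in Itô's formula for $e^{-\gamma t}F(W(t))$ is a martingale, and $e^{-\gamma t}\mathbb EF(W(t))\to0$. Taking expectations and letting $t\to\infty$, we get

$$J(0,U)=c_*+\mathbb E\Lambda,\tag{17}$$

where, with $U^c$ denoting the continuous part of $U$,

$$\Lambda\doteq\sum_{i=1}^2\int_0^\infty e^{-\gamma t}d_i\cdot\nabla F(W)\,dU_i^c+\sum_{t\ge0}e^{-\gamma t}\big(F(W(t))-F(W(t-))\big).$$

Every term in $\Lambda$ is nonnegative, by (15) and the convexity of the quadrant. Thus $V(0)\ge c_*$.

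We next show that controls adapted to $B$ approach this bound. Fix $\varepsilon\in(0,1)$. At time $0$, and whenever the state reaches a boundary point $x$, move it by $\varepsilon d_1$ if $x_1\le2a_1\varepsilon$, and by $\varepsilon d_2$ otherwise. Apply no other control. Each jump ends in the quadrant, at distance at least $\varepsilon(1\wedge a_2)$ from its boundary. The times between jumps therefore dominate independent copies of the exit time of $B$ from a disc. So the number of jumps up to time $t$ has eighth moment $O(1+t^8)$. The resulting control $U^\varepsilon$ is admissible, adapted to $B$ and of finite cost.

The polynomial $d_i\cdot\nabla F$ is homogeneous of degree $7$ and vanishes when $x_i=0$. Hence it is at most $c\,x_i|x|^6$ on the quadrant. Along a jump in direction $d_i$, we have $x_i\le c\varepsilon$. At each jump, therefore,

$$F(W(t))-F(W(t-))\le c\varepsilon^2\Theta(t-)^6\le c\varepsilon\big(\Theta(t)^7-\Theta(t-)^7\big),$$

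with $c$ independent of $\varepsilon$. Summing gives $\Lambda\le c\varepsilon\gamma\int_0^\infty e^{-\gamma t}\Theta(t)^7dt$. By (16) and (17),

$$J(0,U^\varepsilon)\le c_*+c\varepsilon\,(1+J(0,U^\varepsilon)).$$

It follows that $J(0,U^\varepsilon)\to c_*=V(0)$ as $\varepsilon\to0$.

Finally, let $U$ be any optimal control. Then $\Lambda=0$ a.s. If $\Delta U_i(t)>0$, then (15) forces the whole segment from $W(t-)$ to $W(t)$ to lie in $\{x_i=0\}$. If only $U_i$ jumps, this is impossible because $d_i$ is transversal to that line. If both components jump, the segment reduces to the origin, which is impossible because $G$ is invertible. Thus $U$ is continuous and $U(0)=0$. Now $\Lambda=0$ and (15) show that $(W,U)$ solves (14). By Theorem 5.1, $U$ is not adapted to the filtration of $B$. $\square$

## APPENDIX

We apply Theorem 2.3 to Brownian control problems, strengthening Theorem A.2 of [3]. The letters $K,M,Q,R$ and $Y$ now denote network data and processes.

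Let $\tilde B$ be an $m$-dimensional Brownian motion with drift $\tilde b$ and nonsingular covariance $\tilde\Sigma$. Let $R$ be an $m\times n$ matrix and $K$ a $p\times n$ matrix of rank $p$. An adapted RCLL process $Y$ is admissible for $q\in\mathbb R_+^m$ if $U\doteq KY$ has increments in $\mathbb R_+^p$ and $Q\doteq q+\tilde B+RY\ge0$. The cost is (3) with $\tilde\ell(Q)$ in place of $\ell(W)$. Here $h\in\mathbb R_+^p$, and $\tilde\ell$ is continuous, nonnegative and tends to infinity at infinity. Let $\tilde V(q)$ be the infimum over all probability spaces and admissible controls.

Let $M$ be a $k\times m$ matrix of rank $k\ge1$ with kernel $R(\ker K)$, and let $G$ satisfy $MR=GK$. As in [3, 11], assume that there is a continuous map $\psi:M\mathbb R_+^m\to\mathbb R_+^m$ such that $\psi(w)$ minimizes $\tilde\ell$ over $\{q\ge0:Mq=w\}$. We impose no sign conditions on $M$ or $G$.

THEOREM A.1. *Suppose that $\{Gu:u\ge0,\ h\cdot u=0\}$ contains no line. If $\tilde V(q)<\infty$, then there is an optimal control for which $Q$ is a time-homogeneous strong Markov process, $U$ has the form* (4) *with $W=MQ$, and $dU$ is singular with respect to Lebesgue measure.*

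PROOF. We use the reduction of Harrison and Van Mieghem [11]. Take

$$\mathcal W=M\mathbb R^m_+,\qquad\mathcal U=\mathbb R_+^p,\qquad\ell=\tilde\ell\circ\psi,\qquad b=M\tilde b,\qquad\Sigma=M\tilde\Sigma M^{\mathsf T}.$$

Then $\Sigma$ is nonsingular. Assumption 2.2(i) holds because $\mathcal U$ is polyhedral, (ii) is the hypothesis, and (iii) holds because $|w|\le c|\psi(w)|$. Every admissible $Y$ gives an admissible pair $(MQ,KY)$ whose cost is no greater. Thus $V(Mq)\le\tilde V(q)$.

Let $(W,U)$ be the pair given by Theorem 2.3 for $w=Mq$. Adjoin an independent driftless Brownian motion $B'$ with covariance $\tilde\Sigma-\tilde\Sigma M^{\mathsf T}\Sigma^{-1}M\tilde\Sigma$. Then

$$\tilde B(t)\doteq\tilde bt+\tilde\Sigma M^{\mathsf T}\Sigma^{-1}(B(t)-bt)+B'(t)$$

is a $(\tilde b,\tilde\Sigma)$-Brownian motion with $M\tilde B=B$. Put $Q=\psi(W)$. The map $y\mapsto(Ry,Ky)$ has range $\{(z,u):Mz=Gu\}$. Applying a linear right inverse of it to $(Q-q-\tilde B,U)$ gives an admissible $Y$ of cost $V(Mq)$, which is therefore optimal. Since $Q=\psi(W)$ and $W=MQ$, the remaining assertions follow from Theorem 2.3. $\square$

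## REFERENCES

[1] Atar, R. and Budhiraja, A. (2006). Singular control with state constraints on unbounded domain. *Ann. Probab.* **34** 1864–1909.

[2] Bass, R. F. and Burdzy, K. (2024). Pathwise non-uniqueness for Brownian motion in a quadrant with oblique reflection. arXiv:2405.06144.

[3] Budhiraja, A. and Ross, K. (2006). Existence of optimal controls for singular control problems with state constraints. *Ann. Appl. Probab.* **16** 2235–2255.

[4] Çinlar, E., Jacod, J., Protter, P. and Sharpe, M. J. (1980). Semimartingales and Markov processes. *Z. Wahrsch. Verw. Gebiete* **54** 161–219.

[5] Cohen, A. (2021). On singular control problems, the time-stretching method, and the weak-M1 topology. *SIAM J. Control Optim.* **59** 50–77.

[6] Cohen, A. and Sun, C. (2024). Existence of optimal stationary singular controls and mean field game equilibria. arXiv:2404.07945.

[7] Costantini, C. and Kurtz, T. G. (2019). Markov selection for constrained martingale problems. *Electron. J. Probab.* **24** no. 135.

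[8] Dianetti, J. and Ferrari, G. (2020). Nonzero-sum submodular monotone-follower games: Existence and approximation of Nash equilibria. *SIAM J. Control Optim.* **58** 1257–1288.

[9] Dianetti, J. and Ferrari, G. (2021). Multidimensional singular control and related Skorokhod problem: Sufficient conditions for the characterization of optimal controls. arXiv:2103.08487.

[10] El Karoui, N., Nguyen, D. H. and Jeanblanc-Picqué, M. (1987). Compactification methods in the control of degenerate diffusions: Existence of an optimal control. *Stochastics* **20** 169–219.

[11] Harrison, J. M. and Van Mieghem, J. A. (1997). Dynamic control of Brownian networks: State space collapse and equivalent workload formulations. *Ann. Appl. Probab.* **7** 747–771.

[12] Haussmann, U. G. and Suo, W. (1995). Singular optimal stochastic controls I: Existence. *SIAM J. Control Optim.* **33** 916–936.

[13] Jacod, J. and Yor, M. (1977). Étude des solutions extrémales et représentation intégrale des solutions pour certains problèmes de martingales. *Z. Wahrsch. Verw. Gebiete* **38** 83–125.

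[14] Karatzas, I. and Shreve, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer, New York.

[15] Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer, New York.

[16] Kruk, Ł. (2000). Optimal policies for $n$-dimensional singular stochastic control problems. Part I: The Skorokhod problem. *SIAM J. Control Optim.* **38** 1603–1622.

[17] Krylov, N. V. (1973). On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes. *Izv. Akad. Nauk SSSR Ser. Mat.* **37** 691–708.

[18] Kurtz, T. G. and Stockbridge, R. H. (2017). Linear programming formulations of singular stochastic control problems: Time-homogeneous problems. arXiv:1707.09209.

[19] Protter, P. (2004). *Stochastic Integration and Differential Equations*, 2nd ed. Springer, Berlin.

[20] Sharpe, M. (1988). *General Theory of Markov Processes*. Academic Press, Boston.

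[21] Soner, H. M. and Shreve, S. E. (1989). Regularity of the value function for a two-dimensional singular stochastic control problem. *SIAM J. Control Optim.* **27** 876–907.

[22] Stroock, D. W. and Varadhan, S. R. S. (1979). *Multidimensional Diffusion Processes*. Springer, Berlin.

[23] Wang, H. and Zhang, J. (2017). Forward backward SDEs in weak formulation. arXiv:1712.08982.
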